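\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\let\leq=\leqslant
\let\geq=\geqslant
\begin{document}

\title[Endomorphisms of rigid analytic functions]{A short proof of the Ardakov--Ben-Bassat theorem on endomorphisms of rigid analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
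Let $K$ be a complete, non-trivially valued, non-Archimedean field containing $\mathbb{Q}$. Ardakov and Ben-Bassat showed that infinite order differential operators and bounded endomorphisms of the structure sheaf coincide on all smooth rigid spaces over $K$ exactly when $K$ is algebraically closed with uncountable residue field. We give a short proof. The condition is sufficient because, over such a field, functions on an affinoid that tend to zero pointwise do so uniformly. It is necessary because of a series of operators on the disc, whose convergence on every affinoid subdomain we deduce from the quotient rule.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Ishimura \cite{Ish}, every continuous linear endomorphism of the sheaf of holomorphic functions on a complex manifold is a differential operator, possibly of infinite order. This description underlies the work of Prosmans and Schneiders \cite{PS} on the Riemann--Hilbert correspondence. Ardakov and Ben-Bassat \cite{ABB} found its rigid analytic counterpart. They compared the sheaf $\wD$ of Ardakov and Wadsley \cite{AW} with the sheaf $\cE$ of bounded endomorphisms of $\cO$, and showed that in characteristic zero the two agree on all smooth spaces if and only if the ground field is algebraically closed and has uncountable residue field. Soor \cite{Soor} has since given a different description of $\wD$, in terms of the germ of the diagonal. For the comparison with $\cE$ we know of no proof other than the original one.

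In this article we give a simpler proof of that result (Theorem \ref{Main}). The larger saving is in the case of a countable residue field, where one needs a series of differential operators on the unit disc that converges on every affinoid subdomain but does not lie in $\wD$. In \cite{ABB}, convergence is proved by classifying the subdomains. There are separate estimates for subdomains of a smaller disc, for the whole disc and for the disc with one hole, followed by an induction on the number of holes. We treat all rational subdomains $\{|f_i|\leq |f_0|\}$ at once. By the quotient rule, the vector fields $f_i\partial$ preserve the obvious integral model of such a domain, and this gives the required bound (Lemma \ref{Uniform}).

In the other direction we keep the outline of \cite{ABB} but need much less to carry it out. The coefficients of an endomorphism are defined by a triangular system, which removes the binomial identities. Their decay is checked one point at a time and then made uniform by Lemma \ref{Pointwise}, with no use of the Shilov boundary. Equality of two endomorphisms is also checked one point at a time, so analytic continuation and connectedness play no role. No result of \cite{ABB} is assumed.

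\subsection{Acknowledgements}
Several ideas below are due to Ardakov and Ben-Bassat \cite[\S 4]{ABB}: estimating coefficients on shrinking neighbourhoods of a point, choosing a very general point of the reduction, approximating locally by polynomials, and testing the theorem on $\Sp L$. Our series on the disc is a variant of theirs, which is built from an enumeration of the residue field. The dimension count in Lemma \ref{Pointwise} is Amitsur's \cite{Am}. Integral models stable under vector fields are a basic tool of \cite[\S 3]{AW}.

\section{Background}
\subsection{Affinoid varieties}\label{Affinoids}
Throughout, $K$ is a complete, non-trivially valued, non-Archimedean field of characteristic zero, with valuation ring $K^\circ$ and residue field $k$. We fix $\pi\in K$ with $0<|\pi|<1$. Put $\varpi=|p|^{1/(p-1)}$ if $k$ has characteristic $p>0$, and $\varpi=1$ otherwise. In the usual multi-index notation, Legendre's formula gives $|\alpha!|\geq\varpi^{|\alpha|}$ for $\alpha\in\NN^d$.

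Let $X=\Sp A$ be a reduced affinoid variety, with supremum norm $|\cdot|_X$ and unit ball $A^\circ$. Besides Tate's theorem that $\cO$ is a sheaf and Banach's open mapping theorem, we use the following textbook facts.
\begin{enumerate}[(F1)]
\item The norm $|\cdot|_X$ defines the Banach topology of $A$, and every $f\in A$ attains its norm at a point of $X$ \cite[6.2.4/1, 6.2.1/4]{BGR}.
\item The reduction $\widetilde A=A^\circ/\{f:|f|_X<1\}$ is a reduced, finitely generated $k$-algebra. Each of its maximal ideals has the form $\{\widetilde f:|f(c)|<1\}$ for some $c\in X$ \cite[6.3.4/3, 7.1.5/4]{BGR}.
\item Every affinoid subdomain of $X$ is a finite union of rational subdomains \cite[7.3.5/3]{BGR}. These are the sets $Y=\{|f_1|,\dots,|f_m|\leq|f_0|\}$, where $f_0,\dots,f_m\in A$ have no common zero. The function $f_0$ is invertible on $Y$, and $\cO(Y)=A\langle t_1,\dots,t_m\rangle/(f_0t_i-f_i)_i$ \cite[\S 7.2.3]{BGR}.
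\end{enumerate}

A \emph{chart} is an affinoid variety $X$ with an \'etale morphism $x=(x_1,\dots,x_d)$ to the closed unit polydisc $\DD^d$, for some $d\geq0$. Charts are reduced, their affinoid subdomains are charts, and every smooth rigid space has an admissible covering by charts \cite[Proposition 2.7]{BLR}. On a chart, $\Der_K\cO(X)$ has a basis of commuting bounded derivations $\partial_1,\dots,\partial_d$ with $\partial_i(x_j)=\delta_{ij}$, and these are compatible with restriction; see \cite[\S 2.4]{AW}. We write $K[x]\subseteq\cO(X)$ for the algebra of polynomials in the $x_i$.

\subsection{Bounded endomorphisms}
For a smooth rigid space $X$, let $X_w$ be the site of its affinoid subdomains. For $U\in X_w$, an element $\varphi$ of $\cE(U)$ is a family of bounded $K$-linear maps $\cO(V)\to\cO(V)$, indexed by $V\in U_w$ and commuting with restriction. We denote each of these maps by $\varphi$, and its operator norm by $\|\varphi\|_V$.

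If $V$ is a finite union of affinoid subdomains $V_i$, then $|f|_V=\max_i|f|_{V_i}$. Hence every $K$-linear endomorphism $\varphi$ of the sheaf $\cO_V$ satisfies
\begin{equation}\label{Local}
\|\varphi\|_V\leq\max_i\|\varphi\|_{V_i}.
\end{equation}
So boundedness is a local condition, and $\cE=\cE_X$ is a sheaf of algebras on $X_w$.

\subsection{Infinite order differential operators}
Let $X=\Sp A$ be smooth. A \emph{Lie lattice} is a finitely generated $A^\circ$-submodule $\cL$ of $\Der_KA$ that spans it over $K$, is closed under brackets and preserves $A^\circ$. Let $U(\cL)$ be its Lie--Rinehart enveloping algebra. By Rinehart's theorem \cite[Theorem 3.1]{Rin}, if $\cL$ is free over $A^\circ$, then the ordered monomials in a basis of $\cL$ form a basis of the left $A^\circ$-module $U(\cL)$. Using $\pi$-adic completions, one defines the Fr\'echet algebra
\[\wD(X)=\varprojlim_n\ \widehat{U(\pi^n\cL)}\otimes_{K^\circ}K.\]
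It does not depend on $\cL$, since any Lie lattice contains a $\pi$-power multiple of any other. Gluing these algebras gives the sheaf $\wD_X$ on any smooth space $X$ \cite[\S\S 6, 8, 9]{AW}. The valuation is assumed discrete in \cite{AW}, so we check below, for arbitrary $K$, the properties that we need.

\section{Differential operators acting on the structure sheaf}
\begin{defn}
A family $(a_\alpha)_{\alpha\in\NN^d}$ in a normed space is \emph{rapidly decreasing} if $|a_\alpha|R^{|\alpha|}\to0$ as $|\alpha|\to\infty$, for every real $R>0$.
\end{defn}

\begin{lem}\label{Series}
Let $X$ be a chart. Then $\wD(X)$ is the space of formal series $\sum a_\alpha\partial^\alpha$ with $(a_\alpha)$ rapidly decreasing in $\cO(X)$. Its topology is given by the norms $\sup_\alpha|a_\alpha|_XR^{|\alpha|}$ for $R>0$.
\end{lem}
\begin{proof}
For large $n$ the derivations $\pi^n\partial_i$ preserve $\cO(X)^\circ$, so they are a basis of a Lie lattice. By Rinehart's theorem, the corresponding term of the inverse limit consists of the series with $|a_\alpha|_X|\pi|^{-n|\alpha|}\to0$, and the supremum of these numbers defines its topology. Now intersect over $n$.
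\end{proof}

Restriction to a subdomain acts on each $a_\alpha$ separately, and rapid decrease can be tested on a finite affinoid covering. So on a chart the sheaf property of $\wD$ follows from that of $\cO$, whatever $K$ is.

If $V\in X_w$, and $R>0$ is an upper bound for the $\|\partial_i\|_V$, then
\begin{equation}\label{Action}
\|a_\alpha\partial^\alpha\|_V\leq|a_\alpha|_XR^{|\alpha|}.
\end{equation}
Thus every $P\in\wD(X)$ converges in each of the norms $\|\cdot\|_V$, to an element $\rho(P)\in\cE(X)$. The map $\rho$ is the unique continuous extension of the action of the operators of finite order. It is therefore multiplicative, independent of the coordinates and compatible with restriction. By gluing, we obtain on every smooth space $X$ the natural homomorphism $\rho_X\colon\wD_X\to\cE_X$.

\begin{lem}\label{Coeffs}
Let $X$ be a chart and $\varphi\in\cE(X)$. There is a unique family $(a_\alpha)$ in $\cO(X)$ such that $\varphi(f)=\sum a_\alpha\partial^\alpha f$ for all $f\in K[x]$.
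\end{lem}
\begin{proof}
It is enough to consider monomials. For $f=x^\beta$ the condition reads
\[\beta!\,a_\beta=\varphi(x^\beta)-\sum_{|\alpha|<|\beta|}a_\alpha\partial^\alpha(x^\beta),\]
and this defines the $a_\beta$ recursively.
\end{proof}

We call the $a_\alpha$ the \emph{coefficients} of $\varphi$. The coefficients of $\rho(P)$ are those of the series $P$. In particular $\rho$ is injective. We can now state the theorem.

\begin{thm}[{Ardakov--Ben-Bassat \cite[Theorem 3.8]{ABB}}]\label{Main}
For a complete, non-trivially valued, non-Archimedean field $K$ of characteristic zero, these two conditions are equivalent.
\begin{enumerate}[(a)]
\item For every smooth rigid space $X$ over $K$, the map $\rho_X\colon\wD_X\to\cE_X$ is an isomorphism of sheaves of $K$-algebras on $X_w$.
\item $K$ is algebraically closed and $k$ is uncountable.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{Main}}
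We first prove two lemmas about functions on affinoids.

\begin{lem}\label{Pointwise}
Suppose that $K$ is algebraically closed and $k$ is uncountable. Let $X=\Sp A$ be reduced, and let $f_1,f_2,\ldots\in A$ satisfy $f_n(c)\to0$ for every $c\in X$. Then $|f_n|_X\to0$.
\end{lem}
\begin{proof}
Suppose not, and pass to a subsequence whose norms are bounded away from zero. Dividing each $f_n$ by a value of maximal modulus (F1), we may assume that $|f_n|_X=1$ for all $n$. By (F2), $\widetilde A$ has finitely many minimal primes and their intersection is zero. After passing to a further subsequence, one of them contains no $\widetilde f_n$. The ring $\widetilde A[1/\widetilde f_1,1/\widetilde f_2,\dots]$ is then non-zero; let $F$ be its quotient by a maximal ideal.

The field $F$ has at most countable dimension over $k$. It is therefore algebraic over $k$, since a transcendental $t$ would give uncountably many linearly independent elements $1/(t-\lambda)$, $\lambda\in k$. So the kernel of $\widetilde A\to F$ is a maximal ideal containing no $\widetilde f_n$. By (F2) there is $c\in X$ with $|f_n(c)|=1$ for all $n$, a contradiction.
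\end{proof}

For a $K$-rational point $c$ of a chart $X$, and for $r\in|K^\times|$, let $X(c,r)$ be the affinoid subdomain of $X$ on which $|x_i-x_i(c)|\leq r$ for all $i$. The next lemma is the familiar local convergence of Taylor series.

\begin{lem}\label{Taylor}
Suppose that $K$ is algebraically closed. Let $V$ be a chart and $c\in V$. Then $c$ lies in an affinoid subdomain on which every $f\in\cO(V)$ is a uniform limit of elements of $K[x]$.
\end{lem}
\begin{proof}
Put $y_i=x_i-x_i(c)$. Since $x$ is \'etale, the fibre $\{y=0\}$ is finite and reduced. Choose $e\in\cO(V)$ equal to $0$ at $c$ and to $\pi^{-1}$ on the rest of this fibre, and replace $V$ by $\{|e|\leq1\}$. Then $\cO(V)=K+\sum y_i\cO(V)$. By the open mapping theorem there is $C>0$ such that every $f$ can be written as $f(c)+\sum y_if_i$ with $|f_i|_V\leq C|f|_V$. Iterating $n$ times gives
\[f=p_n+\sum_{|\alpha|=n}y^\alpha f_\alpha,\qquad p_n\in K[x],\quad|f_\alpha|_V\leq C^n|f|_V.\]
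So $p_n\to f$ uniformly on $V(c,r)$ when $r<1/C$.
\end{proof}

\begin{prop}\label{BtoA}
In Theorem \ref{Main}, (b) implies (a).
\end{prop}
\begin{proof}
The assertion is local and $\rho$ is injective. So it suffices to show, for a chart $X$, that every $\varphi\in\cE(X)$ lies in $\rho(\wD(X))$.

Let $(a_\alpha)$ be the coefficients of $\varphi$. Fix $c\in X$ and put $y=x-x(c)$. Taking $f=y^\alpha$ in Lemma \ref{Coeffs} and evaluating at $c$ gives $\varphi(y^\alpha)(c)=\alpha!\,a_\alpha(c)$. The left side can be computed on $X(c,r)$, where $|y^\alpha|\leq r^{|\alpha|}$. Hence
\begin{equation}\label{Cauchy}
|a_\alpha(c)|\leq\|\varphi\|_{X(c,r)}\,(r/\varpi)^{|\alpha|}\qquad\text{for all }r\in|K^\times|.
\end{equation}
Since $r$ may be arbitrarily small, for each $n$ the countable family $(\pi^{-n|\alpha|}a_\alpha)_\alpha$ tends to zero at every point of $X$. By Lemma \ref{Pointwise} it tends to zero in norm. Thus $(a_\alpha)$ is rapidly decreasing, and $P=\sum a_\alpha\partial^\alpha$ lies in $\wD(X)$.

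The endomorphism $\psi=\varphi-\rho(P)$ kills $K[x]$ on $X$, and hence on every affinoid subdomain. Let $V\in X_w$, $f\in\cO(V)$ and $c\in V$. By Lemma \ref{Taylor}, $f$ is a uniform limit of polynomials on some $U\in V_w$ containing $c$. As $\psi$ is bounded on $\cO(U)$, we get $\psi(f)|_U=0$. So $\psi(f)$ vanishes at every point of the reduced space $V$. Therefore $\psi=0$ and $\varphi=\rho(P)$.
\end{proof}

For the converse, suppose that $k$ is finite or countably infinite. We work on the disc $\DD=\Sp K\langle x\rangle$, and write $\partial=d/dx$ and $f'=\partial f$. Choose $h_1,h_2,\ldots\in K^\circ[x]$ whose reductions run through the non-zero elements of $k[x]$, and put
\[g_n=(h_1h_2\cdots h_n)^n.\]
Then $|g_n|_\DD=1$, because $k[x]$ is a domain.

\begin{lem}\label{Uniform}
For every affinoid subdomain $Y$ of $\DD$ we have $\sup_n\|g_n^n\partial^n\|_Y<\infty$.
\end{lem}
\begin{proof}
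By (F3) and \eqref{Local} we may assume that $Y=\{|f_1|,\dots,|f_m|\leq|f_0|\}$ is rational. Multiply the $f_i$ by a common scalar so that $\max_{0\leq i\leq m}|f_i|_\DD=1$, and put $u_i=f_i/f_0\in\cO(Y)$. Let $B$ be the image of $K^\circ\langle x,t_1,\dots,t_m\rangle$ in $\cO(Y)$ under $t_i\mapsto u_i$. This subring is bounded, and it is open by the open mapping theorem. It is therefore closed, and is the closure of $K^\circ[x,u_1,\dots,u_m]$. Consider
\[I=\{b\in B: b\,\partial(B)\subseteq B\}.\]
This is an ideal of $B$, and it is open because $\partial$ is bounded. By the quotient rule,
\[f_0\,\partial(u_i)=f_i'-u_if_0'\in B,\]
and also $f_0\,\partial(x)=f_0\in B$. So the continuous derivation $f_0\partial$ preserves $B$. This means that $f_0\in I$, and hence $f_i=u_if_0\in I$ for every $i$.

Choose $i$ with $|f_i|_\DD=1$, and then $j$ with $|h_j-f_i|_\DD<1$. We have $h_j^n\equiv(h_j-f_i)^n$ modulo $I$, and $(h_j-f_i)^n\to0$. Since $I$ is open, it contains $h_j^n$, and therefore $g_n$, for all large $n$.

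For such an $n$, put $g=g_n$. Both $g\partial$ and multiplication by $g'$ preserve $B$. The identity
\[g^{l+1}\partial^{l+1}=(g\partial-lg')\circ g^l\partial^l\qquad(l\geq0)\]
shows by induction that $g^n\partial^n$ preserves $B$ too. Since $B$ is open and bounded, the $K$-linear operators that preserve it have uniformly bounded norms. Each of the finitely many remaining operators $g_n^n\partial^n$ is bounded, so the lemma follows.
\end{proof}

\begin{prop}\label{AtoB}
In Theorem \ref{Main}, (a) implies (b).
\end{prop}
\begin{proof}
Suppose that $k$ is at most countable. By Lemma \ref{Uniform} the series
\[\varphi=\sum_{n\geq1}\pi^ng_n^n\,\partial^n\]
converges in $\|\cdot\|_Y$ for every $Y\in\DD_w$, so it defines an element of $\cE(\DD)$. Its coefficients $\pi^ng_n^n$ have norm $|\pi|^n$ and are not rapidly decreasing. By Lemmas \ref{Series} and \ref{Coeffs}, $\varphi\notin\rho(\wD(\DD))$, so (a) fails.

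Suppose that $K$ has a finite extension $L\neq K$. Then $X=\Sp L$ is a chart with $d=0$. The spaces $\wD(X)=L$ and $\cE(X)=\End_KL$ have different dimensions, so (a) fails again.
\end{proof}

This completes the proof of Theorem \ref{Main}. Ardakov and Ben-Bassat add that the isomorphism respects bornologies. This local statement follows from the same estimates.

\begin{cor}
Assume (b), and let $X$ be a chart. A non-empty subset $S$ of $\wD(X)$ is bounded if and only if $\sup_{P\in S}\|\rho(P)\|_V<\infty$ for every $V\in X_w$.
\end{cor}
\begin{proof}
The condition is necessary by \eqref{Action}. Suppose that it holds, and let $M_\alpha$ be the supremum of the norms of the $\alpha$-th coefficients of the elements of $S$. It is finite by \eqref{Cauchy}, since $X(c,1)=X$. For each $\alpha$ choose such a coefficient $b_\alpha$ with $|b_\alpha|_X\geq M_\alpha/2$. The bound \eqref{Cauchy} is uniform over $S$, so $(b_\alpha(c))$ is rapidly decreasing for every $c\in X$. By Lemma \ref{Pointwise}, so is $(b_\alpha)$. Hence $\sup_\alpha M_\alpha R^{|\alpha|}<\infty$ for every $R$, and $S$ is bounded by Lemma \ref{Series}.
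\end{proof}

\section{Conclusions and outlook}
The residue field enters the two halves of the proof through one question: must functions that tend to zero pointwise do so uniformly? Under (b) they must, by Lemma \ref{Pointwise}. When $k$ is countable, the functions $g_n$ tend to zero at every point of the disc although they have norm $1$, and Lemma \ref{Uniform} turns them into an endomorphism outside $\wD$.

Because Lemma \ref{Uniform} uses no classification of subdomains, it extends beyond the disc. Let $K$ be algebraically closed with $k$ countable, and let $X=\Sp A$ be a chart with $d\geq1$ whose reduction $\widetilde A$ is a domain. Take for $\partial$ a multiple $\pi^N\partial_1$ that preserves $A^\circ$, for the $h_j$ lifts of the non-zero elements of $\widetilde A$, and for $B$ the image of $A^\circ\langle t_1,\dots,t_m\rangle$. The same argument shows that $\wD(X)\to\cE(X)$ is not surjective. It would be interesting to describe $\cE(X)$ in this case by a growth condition on the coefficients.

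\end{document}
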